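# A short proof of the asymptotic formula for holomorphic analytic torsion forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Puchol's asymptotic formula for the holomorphic torsion forms of high powers of a fibrewise positive line bundle, and of their direct images. The fibration need not be Kähler, and the formula holds at the level of forms with all derivatives. The proof also gives a power saving in the remainder.

## 1. The theorem

Let $N\xrightarrow{\pi_1}M\xrightarrow{\pi_2}B$ be holomorphic fibrations with compact fibres $Y$ and $X$, of complex dimensions $m$ and $n$. Let $Z$ be the fibre of $N\to B$. Let $\omega$ be a real $(1,1)$-form on $M$, not necessarily closed, which induces a Hermitian metric on $TX$.

Let $\xi\to M$ and $\eta,L\to N$ be Hermitian holomorphic bundles, with $L$ of rank one. Assume that $\Theta=\frac{i}{2\pi}R^L$ is positive along $Z$. Give $F_p=\pi_{1*}(\eta\otimes L^p)$ the $L^2$ metric defined by $dv_Y=\Theta^m/m!$.

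For a tangent vector $U$ of $M$, let $U^H$ be its lift to $N$ that is $R^L$-orthogonal to $TY$. For $z\in N$ put
$$\Omega_z(U,V)=R^L_z(U^H,V^H).$$
Define the positive endomorphism $\dot R_z$ of $T^{1,0}X$ by $\Omega_z(U,\bar V)=\langle\dot R_zU,V\rangle$.

Let $\mathscr T_p=\mathscr T(\omega,h^{\xi\otimes F_p})$ be the analytic torsion form of [BK, B]. It is defined over any compact subset of $B$ once $p$ is large.

**Theorem.** *For every compact subset of $B$ and every $\ell$ there is $\varepsilon>0$ such that, for $0\le k\le\dim B$,*
$$\mathscr T_p^{(2k)}=\frac{\operatorname{rk}\xi\,\operatorname{rk}\eta}{2}\left(\int_Z\log\det\Big(\frac{p\dot R}{2\pi}\Big)\,e^{p\Theta}\right)^{(2k)}+O(p^{\,n+m+k-\varepsilon})$$
*in the $C^\ell$ norm on that subset.*

Taking $N=M$ and $\eta$ trivial gives the formula for $\xi\otimes L^p$.

### Previous results

When $B$ is a point, Bismut and Vasserot proved the formula for $\xi\otimes L^p$ [BV1] and for symmetric powers of a positive bundle [BV2]. Puchol [P] proved it for families, first for $N=M$ and then in general, with remainder $o(p^{n+m+k})$. Over a point and for $N=M$, Finski [F] obtained a full expansion, and Köhler [K] computed its logarithmic terms. Teßmer [Te] extended Puchol's line bundle theorem to the equivariant setting. To my knowledge, [P] contains the only previous proof of the general statement.

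### What is new

The contribution is the proof, and the power saving is a by-product. There are three simplifications.

1. A difference operator in the time variable removes both the small-time heat coefficients and the contribution of the zero modes. Neither has to be estimated or shown to converge (§3).
2. Heat kernels are studied only on a single fibre and in the sup norm, where the maximum principle suffices (§5).
3. A noncommutative version of Moser's trick gives one resolvent bound that controls both large times and all derivatives along $B$ (§6).

Unlike [P], we need no finite propagation speed, no weighted resolvent analysis of rescaled operators, and no Toeplitz calculus with operator-valued symbols. Nor do we use the Ma–Zhang curvature expansion [MZ]: the part we need is proved in §4. No result of [P] is used.

The idea of rescaling time by $p$ and comparing with Mehler's kernel is from [BV1]. The use of Toeplitz operators and operator norms for bundles of growing rank is from [BMZ, P]. As in [P], the model supertrace is computed by completing a square, following [MQ].

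## 2. Conventions and standard facts

Replacing $\eta$ by $\pi_1^*\xi\otimes\eta$, we may assume that $\xi$ is trivial. Put $r=\operatorname{rk}\eta$, $F=F_p$ and $h=p^{-1/2}$. The statement is local on $B$, so we restrict to a closed coordinate ball, still called $B$, of real dimension $d$.

Throughout, $p$ is large and *fixed* means independent of $p$. Constants are independent of $p$, of the time $u$, and of base points. Endomorphisms carry the operator norm.

Let $\Lambda=\pi_2^*\Lambda(T^*_{\mathbb C}B)\,\hat\otimes\,\Lambda^{0,\bullet}T^*X$. Give $\Lambda\otimes F$ the unitary connection $\nabla$ that is trivial on $\Lambda(T^*_{\mathbb C}B)$ and induced by the Chern connections on the other factors.

Let $w_j$ be a unitary frame of $T^{1,0}X$. Extend the dual frame $w^j$ by zero on the $\omega$-orthogonal complement of $TX$. Put $\epsilon_j=\bar w^j\wedge$ and $\iota_j=i_{\bar w_j}$. Define a linear map $\mathbf c$ from 1-forms and 2-forms on $M$ to $\operatorname{End}\Lambda$ by
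$$\mathbf c(\bar w^j)=\epsilon_j,\quad \mathbf c(w^j)=-\iota_j,\quad \mathbf c(\beta)=\beta\wedge\ \ (\beta\in T^*_{\mathbb C}B),\quad \mathbf c(\theta\wedge\theta')=\tfrac12\big(\mathbf c(\theta)\mathbf c(\theta')-\mathbf c(\theta')\mathbf c(\theta)\big).$$

We use elliptic theory for fixed $p$, some classical formulas from [BGV] that are stated where needed, and the following three facts.

**(F1) Bismut's Lichnerowicz formula** [B, Thm. 3.9.3]. The square of the Bismut superconnection $\mathbb B$ of $F$ is a fibrewise operator with coefficients in forms on $B$. Its degree zero part is $D^2$, where $D=\bar\partial+\bar\partial^*$ along $X$. It has the form
$$\mathbb B^2=-\tfrac12\operatorname{tr}_X(\nabla'\nabla')+E+\mathbf c(R^F),\qquad\nabla'=\nabla+\alpha. \tag{1}$$
Here $E$ and the vertical 1-form $\alpha$ take values in $\operatorname{End}\Lambda$ and do not depend on $F$.

**(F2) Nakano's inequality** [MM, §1.4]. Let $\mathcal E$ be a Hermitian holomorphic bundle on a compact Hermitian manifold. For $\mathcal E$-valued $(0,q)$-forms $s$,
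$$\tfrac32\|Ds\|^2\ge\sum_{j,l}\langle R^{\mathcal E}(w_j,\bar w_l)\iota_js,\iota_ls\rangle-C\|s\|^2,$$
where $C$ depends only on the curvature and torsion of the manifold.

Suppose the sum is at least $(ap-C)\sum\|\iota_js\|^2$ with $a>0$. Then for some $\nu>0$ and large $p$, we have $h^2D^2\ge2\nu$ in positive degrees. Since $\bar\partial$ injects each nonzero eigenspace of degree $0$ into degree $1$,
$$\operatorname{Spec}(h^2D^2)\subset\{0\}\cup[2\nu,\infty),\qquad \ker D\text{ lies in degree }0. \tag{2}$$

**(F3) The leading term of the Bergman kernel** [MM, Thm. 4.1.1]. Let $P$ be the orthogonal projection of $L^2(Y,\eta\otimes L^p)$ onto the holomorphic sections. Then $P(y,y)=p^m\mathrm{Id}_\eta+O(p^{m-1})$, uniformly in compact families. Thus the Toeplitz operator $T_\phi=P\phi P\in\operatorname{End}F$ of a function $\phi$ on $Y$ satisfies
$$p^{-m}\operatorname{tr}T_\phi=r\int_Y\phi\,dv_Y+O(h^2\|\phi\|_{C^0}).\tag{3}$$
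In particular $\operatorname{rk}F=O(p^m)$.

## 3. Reduction to three estimates

### The torsion as a Mellin transform

Consider functions $g$ on $(0,\infty)$ that have an expansion in integer powers at $0$ and are a polynomial plus an exponentially small term at $\infty$. Put
$$\mathcal M[g](s)=\int_0^1u^{s-1}g(u)\,du+\int_1^\infty u^{s-1}g(u)\,du,$$
where each term is continued meromorphically. The poles are simple and lie at integers. The splitting point is irrelevant, and
$$\mathcal M[g(a\,\cdot)](s)=a^{-s}\mathcal M[g](s),\qquad \mathcal M[u^j]=0.\tag{4}$$
For form-valued $g$, put
$$\mathcal Z[g](s)=-\frac{(2\pi i)^{-k}}{\Gamma(s)}\,\mathcal M[g^{(2k)}](s-k).$$
This is holomorphic for $|s|<1$.

Let $\mathsf N=\sum\epsilon_j\iota_j+i\omega^H$, where $\omega^H$ is the horizontal part of $\omega$. The form $\operatorname{Tr}_s[N_te^{-\mathbb B_t^2}]$ in the definition of the torsion is obtained from $\theta(t)=\operatorname{Tr}_s[\mathsf Ne^{-t\mathbb B^2}]$ by multiplying the degree $2k$ part by $t^{-k}$. The higher cohomology of $F$ along $X$ vanishes (Lemma 2 below), so the definition [B, §4.11] reads $\mathscr T_p^{(2k)}=\mathcal Z[\theta]'(0)$. Set
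$$H=h^2\mathbb B^2,\qquad f_p(u)=p^{-n-m}\operatorname{Tr}_s[\mathsf Ne^{-uH}].$$
By (4),
$$\mathscr T_p^{(2k)}=p^{n+m+k}\,\frac d{ds}\Big|_{s=0}\,p^{-s}\mathcal Z[f_p](s).\tag{5}$$

### The model

Fix $z\in N$ over $x\in M$. Choose the $w_j$ to diagonalize $\dot R_z$, with eigenvalues $a_j$. On $T_{\mathbb R,x}X\cong\mathbb C^n$, with real orthonormal basis $e_i$, consider
$$H_z=-\tfrac12\sum_i\big(\partial_i+\tfrac12\Omega_z(v,e_i)\big)^2+\mathbf c(\Omega_z).$$
By Mehler's formula [BGV, §4.2], its heat kernel with source $0$ is
$$k_z(u,v)=e^{-u\mathbf c(\Omega_z)}\prod_{j=1}^n\frac{a_j}{4\pi\sinh(ua_j/2)}\exp\Big(-\frac{a_j}4\coth\Big(\frac{ua_j}2\Big)|v_{(j)}|^2\Big),\tag{6}$$
where $v_{(j)}$ is the component of $v$ in the $j$-th complex line.

Complete the square:
$$\Omega_z=\sum_j a_j(w^j+\beta_j)\wedge(\bar w^j+\bar\beta_j)+\rho,\qquad \beta_j\in\Lambda^{1,0}T^*B,\quad\rho\in\Lambda^{1,1}T^*B.$$
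Here $\rho$ is the restriction of $R^L$ to the $R^L$-orthogonal complement of $TZ$, so it is smooth in $z$. Since $R^L=R^L|_Y+\Omega$, every function $\phi$ on $N$ satisfies
$$\int_Z\phi\,e^\Theta=\int_Z\phi\,e^{i\rho/2\pi}\det(\dot R/2\pi)\,dv_Ydv_X.\tag{7}$$

The operators $\tilde\epsilon_j=\epsilon_j+\bar\beta_j$ and $\tilde\iota_j=\iota_j-\beta_j$ satisfy the same anticommutation relations as $\epsilon_j,\iota_j$. So the $\Pi_j=\tilde\epsilon_j\tilde\iota_j$ are commuting idempotents, and
$$\mathbf c(\Omega_z)=\sum a_j(\Pi_j-\tfrac12)+\rho,\qquad\mathsf N=\sum\Pi_j+(\text{terms linear in }\tilde\epsilon,\tilde\iota)+\sigma,$$
with $\sigma=i\omega^H-\sum\bar\beta_j\beta_j$.

The supertrace vanishes on products of fewer than $2n$ of the $\epsilon_j,\iota_j$, hence also on such products of the $\tilde\epsilon_j,\tilde\iota_j$. Moreover $\operatorname{tr}_s[\Pi_1\cdots\Pi_n]=(-1)^n$. Therefore
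$$e^{-u\sum a_j\Pi_j}=\prod_j\big(1+(e^{-ua_j}-1)\Pi_j\big)$$
has supertrace $\prod(1-e^{-ua_j})$. Inserting $\Pi_j$ multiplies this by $-(e^{ua_j}-1)^{-1}$. Inserting $\tilde\epsilon_j$ or $\tilde\iota_j$ gives zero. We define $f$ and obtain
$$f(u):=r\int_Z\operatorname{tr}_s[\mathsf Nk_z(u,0)]\,dv_Ydv_X=r\int_Z\Big(\sigma-\operatorname{tr}\frac1{e^{u\dot R}-1}\Big)e^{-u\rho}\det\frac{\dot R}{2\pi}\,dv_Ydv_X.\tag{8}$$

The term containing $\sigma$ is a polynomial in $u$, so $\mathcal M$ kills it. For the other term, use $\int_0^\infty u^{s-1}(e^{ua}-1)^{-1}du=a^{-s}\Gamma(s)\zeta(s)$ and (7):
$$\mathcal Z[f](s)=r\,\zeta(s)\Big(\int_Z\operatorname{tr}(\dot R^{-s})\,e^\Theta\Big)^{(2k)}.$$
Since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$, *replacing $f_p$ by $f$ in (5) gives exactly the main term of the Theorem.*

### The three estimates

**Proposition 1.**

**(A)** *There are forms $c_{p,j}$ such that, for every $J$ and $0<u\le1$,*
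$$\Big\|f_p(u)-\sum_{j=-n}^Jc_{p,j}u^j\Big\|_{C^0}\le C_Ju^{J+1}.$$

**(B)** *For $u>0$,*
$$\|f_p(u)-f(u)\|_{C^0}\le Ch\,u^{-n}e^{Cu}.$$

**(C)** *There are $\nu>0$ and form-valued polynomials $\mathcal P_p(u)$ of degree at most $d$ with the following property. For every $\ell$ there is $q\ge1$ such that, for $u>0$,*
$$\|f_p(u)-\mathcal P_p(u)\|_{C^\ell}\le C_\ell\,u^{-q}e^{-\nu u}.$$

Nothing is claimed about the size or convergence of $c_{p,j}$ or $\mathcal P_p$. We prove (A) and (B) in §5, and (C) in §6.

**Proof of the Theorem.** After decreasing $\nu$, the function $f$ also satisfies (A) and (C). To see this, write $(e^{u\dot R}-1)^{-1}$ in (8) as a Cauchy integral over a fixed compact contour in the right half-plane.

Fix $\ell$. Take $q$ from (C) for the $C^{2\ell}$ norm, and put $J=q+2d+2$. Let $(\tau g)(u)=g(2u)$. As in Richardson extrapolation, set
$$\Psi_p=\prod_{j=-n}^J(\tau-2^j)\,(f_p-f).$$
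The product kills $u^{-n},\dots,u^J$. Hence, for all $u>0$,
$$\|\Psi_p\|_{C^{2\ell}}\le Cu^{-q}e^{-\nu u},\qquad\|\Psi_p\|_{C^0}\le Cu^{J+1}e^{-\nu u},\qquad\|\Psi_p\|_{C^0}\le Ch\,u^{-n}e^{Cu}.$$
The first bound follows from (C), the second from (A) and (C), and the third from (B).

Take the geometric mean of the last two bounds, with a small weight $\vartheta>0$ on the third. This gives $\|\Psi_p\|_{C^0}\le Ch^\vartheta u^J$. The interpolation inequality $\|g\|_{C^\ell}^2\le C\|g\|_{C^0}\|g\|_{C^{2\ell}}$ now yields
$$\|\Psi_p(u)\|_{C^\ell}\le Ch^{\vartheta/2}u^{d+1}e^{-\nu u/2}.$$
By (4), for $\operatorname{Re}s>-d-1$,
$$\prod_{j=-n}^J(2^{-s}-2^j)\;\mathcal M[f_p-f](s)=\int_0^\infty u^{s-1}\Psi_p(u)\,du .$$
The product has no zero on the circle $|s+k|=\frac14$. So $\mathcal Z[f_p-f](s)=O(h^{\vartheta/2})$ in $C^\ell$ on $|s|=\frac14$. By Cauchy's formula, its value and derivative at $0$ obey the same bound.

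Replacing $f_p$ by $f$ in (5) therefore costs $O(p^{n+m+k-\vartheta/4}\log p)$ in $C^\ell$. ∎

## 4. The bundle $F$

Call a sequence $a=(a_p)$ of sections of $\operatorname{End}(\Lambda\otimes F)$ **tame** if $a$ and each of its iterated covariant derivatives along fixed vector fields of $M$ are bounded uniformly in $p$. Tame sections form an algebra that is closed under adjoints. We allow $\operatorname{End}\Lambda$-valued symbols in $T_\phi$. Note that $\|T_\phi\|\le\|\phi\|_{C^0}$.

**Lemma 2.**

(a) $\|T_\phi T_\psi-T_{\phi\psi}\|\le Ch\|\phi\|_{C^1(Y)}\|\psi\|_{C^0(Y)}$.

(b) *For fixed vector fields $U,V$ on $M$, the section $h^2R^F(U,V)$ is tame and equals $T_{\Omega(U,V)}+O(h^2)$.*

(c) *Property (2) holds for $F$ along $X$.*

The formula in (b) is the leading term of [MZ]. For curvature computed through the projector, compare [FU].

*Proof.* Let $\Box=h^2\bar\partial^*\bar\partial$ act on $C^\infty(Y,\eta\otimes L^p)$. By (2) applied along $Y$,
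$$P=\frac1{2\pi i}\oint_{|\lambda|=\nu}(\lambda-\Box)^{-1}d\lambda.\tag{9}$$
Let $\mathcal H^1$ be the Sobolev space with norm $\|s\|+\|h\nabla s\|$, and let $\mathcal H^{-1}$ be its dual. Since $Y$ is Kähler, $\Box=\frac12h^2\nabla^*\nabla+\phi_0+h^2\phi_1$ with fixed $\phi_0,\phi_1\in\operatorname{End}\eta$. So the resolvents in (9) are uniformly bounded $\mathcal H^{-1}\to\mathcal H^1$.

(a) We may take $\phi$ scalar. The quadratic form $h^2\|\bar\partial s\|^2$ of $\Box$ shows that $[\phi,\Box]:\mathcal H^1\to\mathcal H^{-1}$ has norm at most $Ch\|\phi\|_{C^1}$. By (9), $\|[\phi,P]\|\le Ch\|\phi\|_{C^1}$. Finally, $T_\phi T_\psi-T_{\phi\psi}=P[\phi,P]\psi P$.

(b) Put $\hat\nabla_U=\nabla_{U^H}^{\eta\otimes L^p}$. The form $\mathcal L_{U^H}\Theta=d\,i_{U^H}\Theta$ vanishes along $Y$. Hence $\hat\nabla$ is a unitary connection on the bundle over $M$ with fibre $C^\infty(Y,\eta\otimes L^p)$. Lifting preserves types, so $P\hat\nabla P$ is the Chern connection of $F$.

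If $W$ is tangent to $Y$, then so is $[U^H,W]$. Since $R^L(U^H,W)=0$,
$$[\hat\nabla_U,h\nabla_W]=h\nabla_{[U^H,W]}+hR^\eta(U^H,W).$$
Thus every iterated commutator of $\Box$ with operators $\hat\nabla_U$ is a sum of products of at most two factors $h\nabla_W$, with coefficients polynomial in $h$. Such an operator is uniformly bounded $\mathcal H^1\to\mathcal H^{-1}$. By (9), *every iterated $\hat\nabla$-derivative of $P$ is uniformly bounded on $L^2$.*

Let $W=[U^H,V^H]-[U,V]^H$, which is tangent to $Y$. The curvature formula for a subbundle gives
$$R^F(U,V)=P\Big(p\,\Omega(U,V)+R^\eta(U^H,V^H)+\nabla_W+[\hat\nabla_UP,\hat\nabla_VP]\Big)P.$$
For holomorphic $s,s'$ we have $\langle\nabla_Ws,s'\rangle=W^{1,0}\langle s,s'\rangle$ pointwise. Integration by parts gives Tuynman's identity $P\nabla_WP=-T_{\operatorname{div}W^{1,0}}$. Both claims follow, because the covariant derivative of $A\in\operatorname{End}F$ is $P[\hat\nabla_U,PAP]P$.

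(c) By (b), for $s_1,\dots,s_n\in F_x$,
$$\sum\langle R^F(w_j,\bar w_l)s_j,s_l\rangle\ge p\int_Y\sum\Omega(w_j,\bar w_l)\langle s_j,s_l\rangle\,dv_Y-C\sum|s_j|^2.$$
Since $\dot R>0$, (F2) applies. ∎

## 5. Proof of (A) and (B)

We work on one fibre $X$. Let $K(u,x,x_0)$ be the kernel of $e^{-uH}$ with respect to $p^ndv_X$. The $L^1$ norms below also use this measure. Then
$$f_p(u)=p^{-m}\int_X\operatorname{tr}_s[\mathsf NK(u,x,x)]\,dv_X.\tag{10}$$

### The maximum principle

By (1) and Lemma 2(b), $H-\frac12h^2\nabla^*\nabla$ is a first-order operator in $h\nabla$ with bounded coefficients. So a solution of $(\partial_u+H)s=0$ satisfies
$$(\partial_u+\tfrac12h^2d^*d)|s|^2\le-|h\nabla s|^2+C|s|\big(|h\nabla s|+|s|\big)\le C'|s|^2.$$
The scalar maximum principle gives
$$\|e^{-uH}\|_{L^\infty\to L^\infty}\le e^{Cu}.\tag{11}$$

### Coordinates

Fix $\delta>0$ smaller than the injectivity radii of the fibres. Write $x=\exp_{x_0}(hv)$ with $|hv|\le\delta$. Let $e_i$ be the coordinate fields of the unscaled normal coordinates, so that $\partial_i=\partial/\partial v_i=he_i$. Write $p^ndv_X=\kappa(v)\,dv$. Let $\chi=\chi_0(hv)$, where $\chi_0$ is a fixed cutoff supported in the $\delta$-ball and equal to $1$ on the $\delta/2$-ball.

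Trivialize $\Lambda\otimes F$ by radial $\nabla'$-parallel transport. This is unitary on $F$ and fixed on $\Lambda$, so it changes norms by a bounded factor. In this gauge $\nabla'_{\partial_i}=\partial_i+A_i$, where
$$A_i(v)=\sum_jv_j\int_0^1t\,\mathsf R_{ji}(tv)\,dt,\qquad\mathsf R_{ji}=h^2R^{\nabla'}(e_j,e_i).\tag{12}$$
The $\mathsf R_{ji}$ are tame. For any tame $a$,
$$\partial_ia=h\nabla'_{e_i}a-[A_i,a].\tag{13}$$

Write $O^*(t)$ for a quantity bounded by $Ct(1+|v|)^C$. Suppose that the $v$-derivatives of order at most $j$ of every tame section are $O^*(1)$. By (12) the same holds for $A_i$, and by (13) it then holds to order $j+1$ for tame sections. By induction,

> every $v$-derivative of every coefficient of $H$ is $O^*(1)$.

### Proof of (A)

We use the classical parametrix [BGV, §2.5]. Let $\gamma_u=(2\pi u)^{-n}e^{-|v|^2/2u}$ and $\hat H=\kappa^{1/2}H\kappa^{-1/2}$. Then
$$(\partial_u+H)(\gamma_u\kappa^{-1/2}\varphi)=\gamma_u\kappa^{-1/2}\big(\partial_u+u^{-1}v\cdot\partial+\hat H\big)\varphi.$$
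Put
$$\varphi_0=\mathrm{Id},\qquad\varphi_j(v)=-\int_0^1t^{j-1}(\hat H\varphi_{j-1})(tv)\,dt,\qquad K_J=\chi\gamma_u\kappa^{-1/2}\sum_{j\le J}u^j\varphi_j.$$
All derivatives of each $\varphi_j$ are $O^*(1)$.

The error $(\partial_u+H)K_J$ equals $\chi\gamma_u\kappa^{-1/2}u^J\hat H\varphi_J$ plus terms containing derivatives of $\chi$. The latter are supported in $|v|\ge\delta/2$, so they are uniformly $O(u^\infty)$. The error is thus $O(u^{J-n})$ in the sup norm for $u\le1$.

For $J\ge n$, Duhamel's formula and (11) give
$$\sup_x|K(u,x,x_0)-K_J(u,x)|\le C_Ju^{J-n+1}\qquad(u\le1).$$
Inserting this in (10) and using $\operatorname{rk}F=O(p^m)$ proves (A). Together with (11), it also gives
$$|K(u,x,x_0)|\le Cu^{-n}e^{Cu}\qquad(u>0).\tag{14}$$

### Proof of (B)

All Toeplitz operators here are taken on $Y_{x_0}$.

Radial derivatives are covariant in our gauge, so $a(v)=a(0)+O^*(h)$ for tame $a$. Lemma 2(b) and (12) give
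$$\mathsf R_{ji}=T_{\Omega(e_j,e_i)}+O^*(h),\qquad A_i=\tfrac12T_{\Omega(v,e_i)}+O^*(h).$$
These symbols are scalar, so $[A_l,\mathsf R_{ji}]=O^*(h)$ by Lemma 2(a). Then (13) gives $\partial_l\mathsf R_{ji}=O^*(h)$, and (12) gives $\partial_iA_i=O^*(h)$.

Write $H_z=-\frac12\sum\partial_i^2+\sum b_i\partial_i+b_0$. The coefficients $b_i,b_0$ are polynomials in $v$, smooth in $z\in Y_{x_0}$. The preceding estimates, (1) and Lemma 2 yield
$$H=-\tfrac12\sum\partial_i^2+\sum T_{b_i}\partial_i+T_{b_0}+\sum O(h^2|v|^2)\partial_i\partial_j+\sum O^*(h)\partial_i+O^*(h).\tag{15}$$

Take as parametrix the quantized Mehler kernel $\tilde K(u,v)=\chi\,T_{k(u,v)}$. It tends to the Dirac mass at $x_0$ as $u\to0$. From (6) and $\frac1{2u}\le\frac a4\coth\frac{ua}2\le\frac1{2u}+\frac a4$, we get
$$|\partial_v^Ik_z(u,v)|\le Ce^{Cu}u^{-n-|I|/2}e^{-|v|^2/4u}\qquad(|I|\le2).$$
Since $(\partial_u+H_z)k_z=0$, (15) and Lemma 2(a) show that $\mathcal R=(\partial_u+H)\tilde K$ satisfies
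$$|\mathcal R(u,v)|\le Ch\,e^{Cu}u^{-n-1/2}e^{-|v|^2/8u}.$$
The terms with derivatives of $\chi$ obey this bound too, since each such derivative carries a factor $h$. In particular $\|\mathcal R(u)\|_{L^1}\le Ch\,e^{Cu}u^{-1/2}$.

Duhamel's formula reads
$$\tilde K(u)-K(u,\cdot,x_0)=\int_0^ue^{-(u-t)H}\mathcal R(t)\,dt.$$
For $t\le u/2$, use (14) and the $L^1$ bound on $\mathcal R$. For $t\ge u/2$, use (11) and the sup bound. We obtain
$$|K(u,x_0,x_0)-T_{k(u,0)}|\le Ch\,u^{-n}e^{Cu}.$$
Now (10), (3) and (8) give (B). ∎

## 6. Proof of (C)

Let $\mathscr D^j$ be the set of finite sums of operators
$$a\,(h\nabla_{W_1})\cdots(h\nabla_{W_i}),\qquad i\le j,$$
with $a$ tame and the $W$'s fixed vector fields tangent to $X$. Then $\mathscr D=\bigcup\mathscr D^j$ is a filtered algebra closed under formal adjoints. Since $h^2R^F$ is tame, $[h\nabla_W,\mathscr D^j]\subset\mathscr D^j$.

Write $H=\Delta+H_+$ with $\Delta=h^2D^2$, and put $S=1+\Delta$. By (1), both $H_+$ and $\Delta-\frac12h^2\nabla^*\nabla$ lie in $\mathscr D^1$. The operator $H_+$ raises the form degree along $B$.

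As $e^{-u\Delta}$ is the degree zero part of $e^{-uH}$, (14) gives $\operatorname{Tr}e^{-u\Delta}\le Cp^{n+m}u^{-n}$ for $u\le1$. This trace decreases in $u$, so
$$\operatorname{Tr}S^{-n-1}=\frac1{n!}\int_0^\infty u^ne^{-u}\operatorname{Tr}e^{-u\Delta}\,du\le Cp^{n+m}.\tag{16}$$

**Lemma 3.** *Let $Q\in\mathscr D^{2\mu}$ and let $l\ge0$ be an integer. Then $S^lQS^{-l-\mu}$ and $S^{-l-\mu}QS^l$ are uniformly bounded on $L^2(X)$.*

*Proof.* Fix finitely many vector fields $W$ spanning $T_{\mathbb R}X$. Let $\|s\|_j^2=\sum\|Q's\|^2$, where $Q'$ runs over the products of at most $j$ of the $h\nabla_W$. Integration by parts gives $\|s\|_1^2\le C\langle Ss,s\rangle$.

For $j\ge1$ and such a product $Q'$, we have $[S,Q']\in\mathscr D^{j+1}$. Moving one factor $h\nabla_W$ across the inner product, we get
$$\|Q's\|_1^2\le C|\langle Q'Ss,Q's\rangle|+C\|s\|_{j+1}\|s\|_j\le C\|s\|_{j+1}\big(\|Ss\|_{j-1}+\|s\|_j\big).$$
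Summing over $Q'$ gives $\|s\|_{j+1}\le C(\|Ss\|_{j-1}+\|s\|_j)$. By induction, $\|s\|_j\le C\|S^{j/2}s\|$.

The first claim follows because $S^lQ\in\mathscr D^{2l+2\mu}$. The second follows by taking adjoints. ∎

Let $U$ be a fixed lift to $M$ of a coordinate vector field of $B$. The commutator $[\nabla_U,h\nabla_W]$ contains $hR^F(U,W)$, which can have size $\sqrt p$. For a line bundle, Moser's trick removes this term by changing the lift. In higher rank we change the lift by a vector field with coefficients in $\operatorname{End}F$.

**Lemma 4.** *There is a section $\sum e_i\otimes V^i$ of $T_{\mathbb R}X\otimes\operatorname{End}F$ such that $\mathcal X=\nabla_U+\sum V^i\nabla_{e_i}$ satisfies $[\mathcal X,\mathscr D]\subset\mathscr D$.*

*Proof.* Work in a local frame $e_i$ of $T_{\mathbb R}X$. The matrix $\big(\Omega(e_i,e_j)\big)$ is invertible. By Lemma 2(a) and (b), the matrix $\mathbf R=\big(h^2R^F(e_i,e_j)\big)$ has a uniformly bounded inverse for large $p$. The entries of $\mathbf R^{-1}$ are then tame. So the equations
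$$R^F(U,e_j)+\sum_iV^iR^F(e_i,e_j)=0\tag{17}$$
have a unique solution, and it is tame. By uniqueness it is globally defined.

The key point is that *$p[V^i,a]$ is tame for every tame $a$.* Indeed, for fixed vector fields $U_1,U_2$,
$$[R^F(U_1,U_2),a]=\big([\nabla_{U_1},\nabla_{U_2}]-\nabla_{[U_1,U_2]}\big)a-[R^\Lambda(U_1,U_2),a]$$
is tame. So the components of $h^2R^F$ have the asserted property. The property passes to sums and products. It passes to the entries of $\mathbf R^{-1}$ because $[\mathbf R^{-1},a]=-\mathbf R^{-1}[\mathbf R,a]\mathbf R^{-1}$. Hence it holds for $V^i$.

It remains to check the generators of $\mathscr D$. For tame $a$,
$$[\mathcal X,a]=\nabla_Ua+\sum_iV^i(\nabla_{e_i}a)+h\sum_i p[V^i,a]\;h\nabla_{e_i}\in\mathscr D^1.$$
In $[\mathcal X,h\nabla_W]$ the terms containing $R^F$ cancel by (17). What remains is
$$h\nabla_{[U,W]}+hR^\Lambda(U,W)+\sum_i\Big(V^i\big(h\nabla_{[e_i,W]}+hR^\Lambda(e_i,W)\big)-(\nabla_WV^i)\,h\nabla_{e_i}\Big).$$
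This lies in $\mathscr D^1$, since $[U,W]$ is tangent to $X$. ∎

### The contour integral

Put $G=(\lambda-\Delta)^{-1}$. Since $H_+$ raises the form degree,
$$(\lambda-H)^{-1}=\sum_{j=0}^dG(H_+G)^j.\tag{18}$$
By Lemma 2(c), this is holomorphic off $\{0\}\cup[2\nu,\infty)$, with a pole of order at most $d+1$ at $0$. So the residue of $e^{-u\lambda}(\lambda-H)^{-1}$ at $0$ is a polynomial in $u$ of degree at most $d$, with finite-rank coefficients. Let $\mathcal P_p$ be its contribution to $f_p$.

The rest of $e^{-uH}$ is the integral over the contour $\mathcal C=\{\nu+te^{\pm i\pi/4}:t\ge0\}$. After $q-1$ integrations by parts,
$$f_p(u)-\mathcal P_p(u)=\frac{(q-1)!}{2\pi i\,(-u)^{q-1}}\int_{\mathcal C}e^{-u\lambda}\,p^{-n-m}\operatorname{Tr}_s[\mathsf N(\lambda-H)^{-q}]\,d\lambda.$$
We have $\int_{\mathcal C}|e^{-u\lambda}||d\lambda|\le Cu^{-1}e^{-\nu u}$. So (C) follows once we show that, for $q$ large in terms of $\ell$,
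$$\big\|\operatorname{Tr}_s[\mathsf N(\lambda-H)^{-q}]\big\|_{C^\ell}\le Cp^{n+m}\qquad(\lambda\in\mathcal C).\tag{19}$$

### Proof of (19)

Let $A$ be a smooth family of fibrewise pseudodifferential operators of order at most $-2n-2$, with coefficients in forms on $B$. The derivative of $\operatorname{Tr}_sA$ along the coordinate field lifted by $U$ is
$$\operatorname{Tr}_s[\nabla_U,A]=\operatorname{Tr}_s[\mathcal X,A].$$
The equality holds because $\mathcal X-\nabla_U$ is an even fibrewise operator of order one, and supertraces vanish on commutators.

Expand $\mathsf N(\lambda-H)^{-q}$ by (18). Terms with more than $d$ factors $H_+$ vanish. Now take at most $\ell$ commutators with operators $\mathcal X$, using Lemma 4 and $[\mathcal X,G]=G[\mathcal X,\Delta]G$. The result is a fixed finite sum of words
$$Q_0G^{q_0}Q_1G^{q_1}\cdots Q_jG^{q_j},\qquad j\le d+\ell,\quad\sum q_i\ge q,\quad Q_i\in\mathscr D^{2\mu}.$$
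Each $Q_i$ is an iterated commutator of $\mathsf N$, $H_+$ or $\Delta$ with at most $\ell$ operators $\mathcal X$. So $\mu$ depends on $\ell$ but not on $q$.

Choose $q=(d+\ell+1)\big((d+\ell+1)\mu+n+1\big)$. Then every word has some $q_i\ge(j+1)\mu+n+1$. In particular its order is at most $-2n-2$, which justifies the differentiations. Factor the word as
$$\Big(Q_0G^{q_0}\cdots Q_i\,S^{-(i+1)\mu}\Big)\cdot\Big(S^{(j+1)\mu}G^{q_i}\Big)\cdot\Big(S^{-(j-i)\mu}\,Q_{i+1}G^{q_{i+1}}\cdots Q_jG^{q_j}\Big).$$

The operator $G$ commutes with $S$, and the spectral gap gives $\|SG\|\le C$ on $\mathcal C$. By repeated use of Lemma 3, the two outer factors are uniformly bounded. The middle factor has trace norm at most $C\operatorname{Tr}S^{-n-1}$, which is $O(p^{n+m})$ by (16).

This proves (19), hence (C). The proofs of Proposition 1 and of the Theorem are complete. ∎
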